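\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\unit}{\mathbb I}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vac}{\operatorname{Vac}}
\newcommand{\Rep}{\operatorname{Rep}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Rationality without regularity: vertex operator algebras in prime characteristic and in complex rank}
\end{center}
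\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Conjectures of Zhu and of Dong, Li and Mason assert that a rational vertex operator algebra is $C_2$-cofinite and regular. We show that both assertions fail over every field of characteristic $p>2$, even for simple holomorphic vertex operator algebras of CFT type. The counterexamples are infinite tensor products of Frobenius twists. We also show that Zhu's assertion fails in characteristic zero for vertex operator algebras in Deligne's category $\Rep(S_t)$, where a holomorphic vertex operator algebra can have irrational central charge. The case of ordinary complex vertex operator algebras is left open.
\end{abstract}

\section{Introduction}
This paper concerns the question of whether rationality of a vertex operator algebra forces $C_2$-cofiniteness and regularity. We answer it in the negative in two settings: fields of odd characteristic, and semisimple symmetric tensor categories over $\C$.

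A vertex operator algebra (VOA for short) $V$ is rational if its $\N$-graded weak modules are completely reducible. Over $\C$, this property is governed by the Zhu algebra $A(V)$ and its higher analogues $A_n(V)$ (see \cite{zhu}, \cite{dlm-anv}). Regularity, introduced in \cite{dlm-reg}, is the corresponding property for all weak modules. In \cite{li-phi}, Li described the algebras $A_n(V)$ without reference to a conformal vector, and he deduced that neither rationality nor regularity depends on which conformal vector is used.

The basic problem about these two notions is whether they coincide. Zhu \cite{zhu} conjectured that a rational VOA is $C_2$-cofinite, and Dong, Li and Mason \cite{dlm-reg} conjectured that it is regular. For complex VOAs of CFT type the two conjectures are equivalent (see \cite{li-some}, \cite{abd}). Dong and Zhang \cite{dz} proved that a rational complex VOA is finitely generated, and Sun and Yang \cite{sy} recently obtained $C_2$-cofiniteness for certain rational VOAs generated in low weights. It is essential that conformal weights be integers, as the $\beta\gamma$-system with generators of weight $\frac12$ shows. We know of no earlier counterexample with integer weights, over any field.

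Dong and Ren \cite{dr} carried the notions of VOA and rationality, together with Zhu's theory, over to arbitrary fields of characteristic different from $2$. The higher Zhu algebras were treated in \cite{ren} and \cite{griffin}. Both conjectures make sense word for word in this setting. Our first main result (Theorem \ref{tmain}) disproves them there.

\medskip
\noindent{\bf Theorem A.} {\em Let $\F$ be a field of characteristic $p>2$. There is a simple rational VOA $V$ of CFT type over $\F$, with $V$ as its only irreducible admissible module, which is not $C_2$-cofinite, is not finitely generated, and has a nonzero weak module without irreducible submodules. Moreover, every rational VOA of CFT type over $\F$ is contained in a rational VOA with the same conformal vector and with these last three properties.}
\medskip

The construction rests on the fact that in characteristic $p$ a conformal vector sees the grading only modulo $p$. For a graded vertex algebra $V$ and $e\ge1$, the formula
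$$Y^{[e]}(v,x)=Y(v,x^{p^e})$$
defines a vertex algebra $V^{[e]}$, in which all weights are multiplied by $p^e$. We show that $V^{[e]}$ has the same modules as $V$. Let $E$ be the $E_8$ lattice VOA over $\F$. If $e_i\to\infty$, then
$$E\otimes E^{[e_1]}\otimes E^{[e_2]}\otimes\cdots$$
has finite-dimensional weight spaces, and the conformal vector of the first factor serves for the whole product. In an $\N$-graded module, all but finitely many factors must act on a given vector as they act on the vacuum, and this gives rationality. A general weak module is under no such constraint.

Our second main result (Theorem \ref{tdeligne}) shows that characteristic zero does not by itself rescue Zhu's conjecture, even in the presence of finite generation.

\medskip
\noindent{\bf Theorem B.} {\em Let $t\in\C\setminus\N$. In Deligne's semisimple category $\Rep(S_t)$ there is a VOA $V$ of CFT type and central charge $8t$, generated in weight one, such that every admissible module is of the form $V\otimes\Omega$ and is completely reducible, while $V/C_2(V)$ is nonzero in every nonnegative weight.}
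\medskip

We do not settle the conjectures for ordinary VOAs over $\C$, which is the setting in which they were posed. Theorems A and B show that a proof in that setting has to use the characteristic, and also has to use a property of vector spaces which fails in a general semisimple symmetric tensor category.

The ideas we borrow are the following. Products of Frobenius twists are modelled on Steinberg's tensor product theorem \cite{st}. Vacuum-like vectors are due to Li \cite{li-form}. Modules for root lattice vertex algebras in prime characteristic are studied by Mu and Zhao \cite{mz}; we include a short proof of the one fact we need about $E$, and claim no novelty for it. Complex tensor powers of a vector space with a distinguished vector are due to Etingof \cite{et}, and vertex algebras in Deligne categories have appeared before, for instance in \cite{zeng}.

Section 2 treats holomorphic vertex algebras and the algebra $E$. In Section 3 we study Frobenius twists and prove Theorem A. In Section 4 we prove Theorem B, and we close with a growth bound that any counterexample over $\C$ would have to obey.

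\section{Holomorphic vertex algebras and the $E_8$ lattice}

In this section we fix terminology over a field $\F$ of characteristic different from $2$, and we determine the admissible modules for the $E_8$ lattice VOA over $\F$. Characteristic zero is allowed. We write $\N=\{0,1,2,\dots\}$.

Vertex algebras over $\F$ and their modules, called {\em weak modules}, are defined by the usual axioms \cite{b}. In components, the Jacobi identity reads
\begin{equation}\label{ejacobi}
\sum_{i\ge0}\binom mi(u_{n+i}v)_{m+k-i}
=\sum_{i\ge0}(-1)^i\binom ni\bigl(u_{m+n-i}v_{k+i}-(-1)^nv_{n+k-i}u_{m+i}\bigr).
\end{equation}
As usual, it is equivalent to the requirement that for $u,v\in V$ and all sufficiently large $l\in\N$,
\begin{gather}
(x_1-x_2)^l\,[Y_W(u,x_1),Y_W(v,x_2)]=0,\label{elocal}\\
x_0^l\,Y_W(Y(u,x_0)v,x_2)=\left((x_1-x_2)^lY_W(u,x_1)Y_W(v,x_2)\right)\big|_{x_1=x_2+x_0}.\label{eassoc}
\end{gather}
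With $\D v=v_{-2}\one$, every weak module satisfies
\begin{equation}\label{ederiv}
Y_W(\D v,x)=\frac{d}{dx}Y_W(v,x).
\end{equation}

By a {\em graded vertex algebra} we mean one of CFT type. That is, $V=\bigoplus_{n\in\N}V_n$ with $V_0=\F\one\ne0$ and $\dim V_n<\infty$, and $u_mV_n\subset V_{n+k-m-1}$ for $u\in V_k$. An {\em admissible module} is a weak module with a grading $W=\bigoplus_{n\in\N}W(n)$ such that $u_mW(n)\subset W(n+k-m-1)$ for $u\in V_k$. If $W\ne0$, its {\em lowest component} is the nonzero $W(n)$ with $n$ least.

Following \cite{dr}, a {\em VOA of CFT type} is a graded vertex algebra with a vector $\omega\in V_2$ such that the operators $L(n)=\omega_{n+1}$ satisfy
$$[L(m),L(n)]=(m-n)L(m+n)+\frac12\binom{m+1}{3}\delta_{m+n,0}\,c$$
for some $c\in\F$, with $L(-1)=\D$ and with $L(0)$ acting on $V_n$ as the scalar $n\in\F$. It is {\em rational} if every admissible module is a direct sum of irreducible admissible modules. Of {\em regularity} we use only that it requires every weak module to be a direct sum of irreducible ones.

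Let $C_2(V)$ be the span of the vectors $u_{-n}v$ with $u,v\in V$ and $n\ge2$. We say that $V$ is {\em $C_2$-cofinite} if $\dim V/C_2(V)<\infty$. In characteristic zero it suffices to take $n=2$. In characteristic $p$ that choice may give a smaller subspace, so our negative results hold for either convention.

For a weak $V$-module $W$, the space of {\em vacuum-like vectors} is
$$\Vac_V(W)=\{w\in W\mid v_nw=0\ \text{ for all }v\in V,\ n\ge0\}.$$
It is a graded subspace if $W$ is admissible. The next lemma goes back to \cite{li-form}.

\begin{lem}\label{lvac}
Let $W$ be a weak $V$-module and let $w\in W$.

(a) The vectors $v\in V$ such that $v_nw=0$ for all $n\ge0$ form a vertex subalgebra.

(b) If $w\in\Vac_V(W)$, then $v\mapsto v_{-1}w$ is a module homomorphism $V\to W$.
\end{lem}

\begin{proof}
Suppose that the nonnegative modes of $u$ and $v$ kill $w$, and apply (\ref{ejacobi}) with $m=0$ to $w$. For $k\ge0$ we get $(u_nv)_kw=0$. For $k=-1$ we get $(u_nv)_{-1}w=u_nv_{-1}w$.
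\end{proof}

\begin{de}\label{dhol}
A graded vertex algebra $V$ is {\em holomorphic} if for every admissible module $W$ the homomorphism
$$\mu_W:\ V\otimes\Vac_V(W)\to W,\qquad v\otimes w\mapsto v_{-1}w,$$
is bijective.
\end{de}

\begin{rem}\label{rhol}
Let $V$ be holomorphic. Taking $W=V$ gives $\Vac_V(V)=\F\one$. Hence every nonzero graded submodule of $V$ contains $\one$. So does every nonzero submodule: if a vector has top component $v\in V_n$, then some combination of products of modes of total degree $-n$ sends $v$ to $\one$, and it kills the lower components. Thus $V$ is simple, and every admissible module is a direct sum of copies of $V$ with shifted gradings. In particular, a holomorphic VOA is rational.
\end{rem}

Let $L$ be the $E_8$ lattice and $\Phi$ its set of roots. Let $V_{L,\Z}$ be the vertex algebra over $\Z$ generated by the vectors $e^\alpha$, $\alpha\in\Phi$, in the complex lattice VOA $V_L$. We use the following known facts (see \cite{b}, \cite{dg}, \cite{mcrae}). The ring $V_{L,\Z}$ is a graded $\Z$-form of $V_L$. It contains $2\omega$ and the vectors $h_\alpha=\alpha(-1)\one$ for $\alpha\in L$. Since $L$ is unimodular, the invariant bilinear form with $(\one,\one)=1$ is integral and unimodular on each weight space of $V_{L,\Z}$. Set
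$$E=\F\otimes_\Z V_{L,\Z},$$
a VOA of CFT type with central charge $8$.

Choose $x_\alpha=\pm e^\alpha$ so that $(x_\alpha)_0x_{-\alpha}=h_\alpha$ for all $\alpha\in\Phi$. Then $(x_\alpha)_1x_{-\alpha}=\one$ and $(h_\alpha)_0x_\beta=(\alpha,\beta)x_\beta$. If $(\alpha,\beta)\ge1$, then $(x_\alpha)_nx_\beta=0$ for $n\ge-1$. In that case the modes of $x_\alpha$ and $x_\beta$ commute on every weak module $W$, and
\begin{equation}\label{enull}
Y_W(x_\alpha,x)Y_W(x_\beta,x)=0.
\end{equation}

\begin{lem}\label{llowest}
The lowest component of a nonzero admissible $E$-module consists of vacuum-like vectors.
\end{lem}

\begin{proof}
Let $\Omega$ be the lowest component. It is killed by $(x_\alpha)_n$ for $n\ge1$. Let $X_\alpha$ and $H_\alpha$ be the restrictions of $(x_\alpha)_0$ and $(h_\alpha)_0$ to $\Omega$. By Lemma \ref{lvac}(a), it suffices to prove that $X_\alpha=0$ for all $\alpha\in\Phi$.

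The coefficient of $x^{-2}$ in (\ref{enull}) gives
\begin{equation}\label{exx}
X_\alpha X_\beta=0\qquad\text{whenever }(\alpha,\beta)\ge1.
\end{equation}
In particular $X_\alpha^2=0$, so
$$2X_\alpha=[[X_\alpha,X_{-\alpha}],X_\alpha]=2X_\alpha X_{-\alpha}X_\alpha.$$
It follows that $X_\alpha X_{-\alpha}$ and $X_{-\alpha}X_\alpha$ are orthogonal idempotents with difference $H_\alpha$. Therefore $H_\alpha$ is diagonalizable with eigenvalues in $\{0,1,-1\}$. Its $1$-eigenspace lies in the image of $X_\alpha$, and $X_{-\alpha}$ is injective on that eigenspace.

The operators $H_\alpha$ commute. Let $w$ be a common eigenvector, and let $\lambda(\alpha)\in\{0,1,-1\}\subset\Z$ represent the eigenvalue of $H_\alpha$. Then $\lambda(-\alpha)=-\lambda(\alpha)$.

Suppose that $(\alpha,\beta)=-1$ and $\lambda(\alpha)=\lambda(\beta)=1$. Then $w\in X_\alpha\Omega$ and $X_{-\beta}w\ne0$, which contradicts (\ref{exx}). Changing the signs of the roots excludes $\lambda(\alpha)=\lambda(\beta)=-1$ as well. Consequently, for roots with $\alpha+\beta+\gamma=0$, the integer $\lambda(\alpha)+\lambda(\beta)+\lambda(\gamma)$ has absolute value at most $1$. It vanishes in $\F$ because $H_\alpha+H_\beta+H_\gamma=0$, so it is zero.

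Every positive root is reached from a simple root by adding simple roots one at a time inside $\Phi$. Hence $\lambda$ extends to a homomorphism $L\to\Z$. Choose a system of simple roots on which $\lambda$ is nonnegative. All coefficients of the highest root $\theta$ of $E_8$ are at least $2$, and $\lambda(\theta)\le1$, so $\lambda=0$. Thus every $H_\alpha$ vanishes, and $2X_\alpha=[H_\alpha,X_\alpha]=0$.
\end{proof}

In characteristic $p$, the operator $L(0)$ cannot separate degrees that are congruent modulo $p$, so we use contragredient modules to split extensions. The operator $L(1)^{(k)}=L(1)^k/k!$ on $V_L$ is adjoint to $v\mapsto v_{-k-1}\one$. It therefore preserves $V_{L,\Z}$ and acts on $E$. For an admissible $E$-module $W$, put $W'=\bigoplus_nW(n)^*$, and for $v\in E_n$ set
\begin{equation}\label{edual}
\langle Y_{W'}(v,x)f,w\rangle=(-1)^n\sum_{k=0}^nx^{k-2n}\langle f,Y_W(L(1)^{(k)}v,x^{-1})w\rangle .
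\end{equation}
Then $W'$ is an admissible module, the natural map $W\to W''$ is a homomorphism, and the invariant form gives $E\simeq E'$. These are the results of \cite[\S\S5.2--5.3]{fhl}; see \cite{lm} for the modular theory. The proofs in \cite{fhl} apply without change. They use only the Jacobi identity on $W$ and the conjugation formulas for $e^{xL(1)}$ and $x^{L(0)}$ on the algebra, and the latter hold in $V_{L,\Z}$.

\begin{prop}\label{pE}
The VOA $E$ is holomorphic.
\end{prop}

\begin{proof}
Let $w\in E_n$ be vacuum-like, with $n>0$. For $v\in E_n$, invariance of the form gives
$$(v,w)=(v_{-1}\one,w)=(-1)^n\sum_{k=0}^n\bigl(\one,(L(1)^{(k)}v)_{2n-k-1}w\bigr)=0.$$
Hence $w=0$, so $\Vac_E(E)=\F\one$. By Lemma \ref{llowest}, $E$ is an irreducible admissible module.

Let $W$ be an admissible module. If $\ker\mu_W$ were nonzero, its lowest component would lie in $\one\otimes\Vac_E(W)$, by Lemma \ref{llowest}. But $\mu_W$ is injective on this subspace. So $\mu_W$ is injective.

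For surjectivity, let $W(m)$ be the lowest component of $W$. Then $W(m)^*$ is the lowest component of $W'$. Lemmas \ref{llowest} and \ref{lvac} give a homomorphism $E\otimes W(m)^*\to W'$. Transposing it, we obtain a homomorphism
$$\rho:\ W\to(E\otimes W(m)^*)'\simeq E\otimes W(m)^{**},$$
which is injective in degree $m$. The target is a direct sum of copies of $E$, each generated in degree $m$. The image of $\rho$ is a direct summand, so it too is generated in degree $m$. Thus
$$W=\mu_W(E\otimes W(m))+\ker\rho,$$
where $\ker\rho$ is an admissible module concentrated in degrees greater than $m$. Repeating the argument with $\ker\rho$ finitely many times shows that any given $W(n)$ lies in the image of $\mu_W$.
\end{proof}

\section{Frobenius twists and rational vertex operator algebras that are not regular}

Throughout this section $\F$ has characteristic $p>2$. We show that the class of holomorphic vertex algebras is closed under Frobenius twists and under suitable infinite tensor products, and then we prove Theorem A.

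\begin{de}
Let $V$ be a graded vertex algebra and let $e\ge1$. The {\em Frobenius twist} $V^{[e]}$ is the vector space $V$ with the same vacuum vector, with
$$Y^{[e]}(v,x)=Y(v,x^{p^e}),$$
and with $V_n$ placed in degree $p^en$.
\end{de}

\begin{prop}\label{ptwist}
The twist $V^{[e]}$ is a graded vertex algebra on which $\D=0$. The assignment $Y_W(v,x)\mapsto Y_W(v,x^{p^e})$ is a bijection from weak $V$-module structures on a vector space $W$ to weak $V^{[e]}$-module structures on $W$.
\end{prop}

\begin{proof}
Since $V^{[e+1]}=(V^{[e]})^{[1]}$, we may assume $e=1$. For $l\in\N$ and $n\in\Z$ we have
$$(x_1-x_2)^{pl}=(x_1^p-x_2^p)^l,\qquad (x_2+x_0)^{pn}=(x_2^p+x_0^p)^n,$$
the second identity holding in $\F((x_2))[[x_0]]$. Let $Y_W:V\to\Hom(W,W((x)))$ be any linear map. Replacing each $x_i$ by $x_i^p$ is injective on formal series. Hence (\ref{elocal}) and (\ref{eassoc}) hold for $Y$ and $Y_W(\cdot,x)$ with exponent $l$ if and only if they hold for $Y^{[1]}$ and $Y_W(\cdot,x^p)$ with exponent $pl$.

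The vacuum and creation axioms are unaffected by the substitution. So $V^{[1]}$ is a vertex algebra, and $Y_W(\cdot,x^p)$ is a $V^{[1]}$-module structure exactly when $Y_W(\cdot,x)$ is a $V$-module structure.

For $u\in V_k$, the coefficient of $x^{pj}$ in $Y^{[1]}(u,x)$ raises the new degree by $pk+pj$, as the grading axiom requires. Since $Y(v,x^p)\one$ has no linear term, $\D=0$ on $V^{[1]}$.

Finally, by (\ref{ederiv}), every vertex operator on a weak $V^{[1]}$-module has derivative zero. It is therefore a series in $x^p$. This proves that the assignment is surjective.
\end{proof}

\begin{coro}\label{ctwist}
If $V$ is holomorphic, then so is $V^{[e]}$.
\end{coro}

\begin{proof}
Let $W$ be an admissible $V^{[e]}$-module. By Proposition \ref{ptwist}, its vertex operators are series in $x^{p^e}$, so all nonzero modes change degrees by multiples of $p^e$. Hence $W$ is the direct sum of the submodules
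$$W^r=\bigoplus_{n\in\N}W(p^en+r),\qquad 0\le r<p^e.$$
Each $W^r$, graded by $n$, is an admissible $V$-module. A vector $w$ is vacuum-like when all $Y_W(v,x)w$ are power series, and $\mu_W(v\otimes w)$ is then the constant term. Neither notion changes under $x\mapsto x^{p^e}$.
\end{proof}

\begin{lem}\label{ltensor}
Let $U$ and $T$ be graded vertex algebras with $T$ holomorphic. Then $M\mapsto M\otimes T$ is an equivalence from admissible $U$-modules to admissible $U\otimes T$-modules, with inverse $W\mapsto\Vac_T(W)$. If $U$ is also holomorphic, then so is $U\otimes T$.
\end{lem}

\begin{proof}
Let $W$ be an admissible $U\otimes T$-module. The modes of $U$ commute with those of $T$, so $\Vac_T(W)$ is a graded $U$-submodule. The bijection $T\otimes\Vac_T(W)\to W$ is linear over both $U$ and $T$, hence over $U\otimes T$. On the other hand, $\Vac_T(M\otimes T)=M\otimes\one$ by Remark \ref{rhol}. This proves the equivalence.

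By Lemma \ref{lvac}(a) we have $\Vac_U(\Vac_T(W))=\Vac_{U\otimes T}(W)$. The last assertion follows by applying Definition \ref{dhol} to the $U$-module $\Vac_T(W)$.
\end{proof}

For graded vertex algebras $V^1,V^2,\dots$, let $\bigotimes_{i\ge1}V^i$ denote the union of the vertex algebras $V^1\otimes\cdots\otimes V^k$ under the embeddings $v\mapsto v\otimes\one$.

\begin{prop}\label{pinfinite}
Let $V^1,V^2,\dots$ be holomorphic graded vertex algebras. Suppose that $V^i_n=0$ for $0<n<m_i$, where $m_i\to\infty$. Then $T=\bigotimes_{i\ge1}V^i$ is a holomorphic graded vertex algebra.
\end{prop}

\begin{proof}
Fix $n\in\N$ and choose $k$ such that $m_i>n$ for all $i>k$. Put $T^k=V^1\otimes\cdots\otimes V^k$. Then $T$ and $T^k$ agree in degrees at most $n$. In particular, $\dim T_n<\infty$.

Let $W$ be an admissible $T$-module and let $i>k$. We have $W\simeq V^i\otimes\Vac_{V^i}(W)$. The second factor is $\N$-graded, and the first is spanned by $\one$ in degrees at most $n$. Hence
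$$W(0)\oplus\cdots\oplus W(n)\subset\Vac_{V^i}(W)\qquad\text{for all }i>k.$$
By Lemma \ref{lvac}(a), the spaces $\Vac_T(W)$ and $\Vac_{T^k}(W)$ then agree in degrees at most $n$. So in degree $n$ the map $T\otimes\Vac_T(W)\to W$ coincides with $T^k\otimes\Vac_{T^k}(W)\to W$. The latter is bijective by Lemma \ref{ltensor}.
\end{proof}

We now come to the main result.

\begin{thm}\label{tmain}
Let $U$ be a rational VOA of CFT type over $\F$, with conformal vector $\omega$. Let $e_1,e_2,\dots$ be positive integers tending to infinity, and set
$$T=\bigotimes_{i\ge1}E^{[e_i]},\qquad V=U\otimes T.$$
Then the following hold.
\begin{enumerate}
\item $V$ is a VOA of CFT type with conformal vector $\omega\otimes\one$.
\item The admissible module categories of $U$ and $V$ are equivalent, and $V$ is rational. If $U=E$, then $V$ is simple and holomorphic.
\item $V$ is neither finitely generated nor $C_2$-cofinite.
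\item $V$ has a nonzero weak module with no irreducible submodule. In particular, $V$ is not regular.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{pE} and Corollary \ref{ctwist}, each $E^{[e_i]}$ is holomorphic. By Proposition \ref{pinfinite}, with $m_i=p^{e_i}$, so is $T$.

(1) The modes of $\omega\otimes\one$ are $L(n)\otimes1$, and they satisfy the Virasoro relations. Since $\D$ vanishes on every factor of $T$, it acts on $V$ as $L(-1)\otimes1$. All weights of $T$ are divisible by $p$. Hence $L(0)\otimes1$ acts on a nonzero subspace $U_a\otimes T_b$ as $a=a+b\in\F$.

(2) This follows from Lemma \ref{ltensor}, Proposition \ref{pE} and Remark \ref{rhol}.

(3) A finite subset of $V$ lies in one of the proper subalgebras
$$U\otimes E^{[e_1]}\otimes\cdots\otimes E^{[e_k]},$$
so $V$ is not finitely generated. For homogeneous $u,v$ and $n\ge2$, the weight of $u_{-n}v$ exceeds both $\wt u$ and $\wt v$. By induction on the weight, any graded complement of $C_2(V)$ generates $V$. Thus $V/C_2(V)$ is infinite-dimensional.

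(4) Fix a root $\alpha$ and set $\xi=(\one,x_\alpha)\in E\oplus E$. Since $(x_{-\alpha})_1\xi=(0,\one)$, the submodule generated by $\xi$ contains $0\oplus E$, hence also $(\one,0)$. So $\xi$ generates $E\oplus E$. Let $W_i$ be $E\oplus E$ regarded as an $E^{[e_i]}$-module. Twisting only relabels the modes, so $\xi$ also generates $W_i$.

Let $W$ be the union of the spaces
$$W_{\le k}=U\otimes W_1\otimes\cdots\otimes W_k$$
under the embeddings $w\mapsto w\otimes\xi$. For every $k$ we have $W=W_{\le k}\otimes W_{>k}$, where $W_{>k}$ is the analogous union formed from $W_{k+1},W_{k+2},\dots$. So $W$ is a weak module for $U\otimes E^{[e_1]}\otimes\cdots\otimes E^{[e_k]}$. These structures are compatible, and each axiom involves only finitely many elements of $V$. Hence $W$ is a nonzero weak $V$-module.

Let $M$ be a nonzero submodule, and choose $0\ne w\in M\cap W_{\le k}$ for some $k$. In $W_{\le k+1}$ this vector is $w\otimes\xi$. Acting with $E^{[e_{k+1}]}$, we see that $M$ contains $w\otimes W_{k+1}$. The decomposition $W_{k+1}=E\oplus E$ induces a decomposition
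$$W=W_{\le k}\otimes W_{k+1}\otimes W_{>k+1}=W^+\oplus W^-$$
into two $V$-submodules, and $M$ meets both of them nontrivially. Thus $M\cap W^+$ is a nonzero proper submodule of $M$.
\end{proof}

Let $Z(q)=\sum_n(\dim E_n)q^n=1+248q+\cdots\in\Z[[q]]$.

\begin{coro}\label{cmany}
There are uncountably many holomorphic VOAs of central charge $8$ over $\F$, with pairwise distinct graded dimensions, that are not $C_2$-cofinite. For some of them the graded dimension has radius of convergence zero.
\end{coro}

\begin{proof}
Take $U=E$ in Theorem \ref{tmain}, and let $r_e$ be the number of indices $i$ with $e_i=e$. Any sequence $(r_e)_{e\ge1}$ in $\N$ with infinitely many nonzero terms can occur. The graded dimension of $V$ is
\begin{equation}\label{echar}
Z(q)\prod_{e\ge1}Z(q^{p^e})^{r_e}.
\end{equation}
The numbers $r_e$ are recovered one after another from the coefficients of $q^{p^e}$. Moreover, $\dim V_{p^e}\ge248\,r_e$, and $r_e$ may grow as fast as we please.
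\end{proof}

\begin{rem}
Frobenius twists account for all extensions of a holomorphic VOA $U$ with the same conformal vector. Let $V\supset U$ be such an extension, of CFT type. The space $C=\Vac_U(V)$ is the commutant of $U$, and $V\simeq U\otimes C$ as vertex algebras. Both $L(-1)=\omega_0$ and $L(0)=\omega_1$ vanish on $C$. Hence the vertex operators of $C$ are series in $x^p$, and its weights are divisible by $p$. By the proof of Proposition \ref{ptwist}, $C$ is the first Frobenius twist of a graded vertex algebra. In characteristic zero the same reasoning gives $V=U$.
\end{rem}

\section{Rationality and $C_2$-cofiniteness in complex rank}

Modulo $p$, the series (\ref{echar}) equals $Z(q)^t$ for the $p$-adic integer $t=1+\sum_er_ep^e$. In this section we construct a VOA of graded dimension $Z(q)^t$ for a complex number $t$, and we prove Theorem B. From now on $\F=\C$.

We first record two instances of (\ref{ejacobi}). For homogeneous $a$, write $a(m)=a_{\wt a-1+m}$ and $o(a)=a(0)$, and extend $o$ linearly. Zhu's products are
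$$a*b=\Res_x\frac{(1+x)^{\wt a}}{x}Y(a,x)b,\qquad a\circ b=\Res_x\frac{(1+x)^{\wt a}}{x^2}Y(a,x)b.$$
The Zhu algebra is $A(V)=V/O(V)$, where $O(V)$ is spanned by the vectors $a\circ b$. For homogeneous $a$ and $b$, take $m=\wt a$ in (\ref{ejacobi}), with $(n,k)=(-1,\wt b-1)$ and with $(n,k)=(-2,\wt b)$. This gives
\begin{align}
o(a*b)&=o(a)o(b)+\sum_{j\ge1}\bigl(a(-j)b(j)+b(-j)a(j)\bigr),\label{estar}\\
o(a\circ b)&=\sum_{j\ge1}j\bigl(a(-j)b(j)-b(-j)a(j)\bigr).\label{ecirc}
\end{align}
By \cite{zhu}, every nonzero $A(V)$-module is the lowest component of an admissible module. Applying Lemma \ref{llowest} to the regular $A(E)$-module, we get
\begin{equation}\label{eO}
E_1\subset O(E).
\end{equation}

We recall Deligne's category $\CC_t=\Rep(S_t)$ from \cite{de}. It is the additive idempotent completion of a $\C$-linear rigid symmetric monoidal category with objects $X^{\otimes a}$, $a\in\N$. We write $\unit=X^{\otimes0}$. The space $\Hom(X^{\otimes a},X^{\otimes b})$ has a basis indexed by the set partitions of $a+b$ points, and composition is polynomial in $t$. For $t\notin\N$, the category is semisimple abelian. For $N\in\N$, there is a symmetric monoidal functor from $\CC_N$ to representations of $S_N$ which sends $X$ to $\C^N$. It is bijective on $\Hom(X^{\otimes a},X^{\otimes b})$ when $N\ge a+b$.

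Call a family of linear maps $(\C^N)^{\otimes a}\to(\C^N)^{\otimes b}$, $N\in\N$, {\em uniform} if each matrix coefficient depends only on the pattern of equalities among its $a+b$ indices, and not on $N$. By inclusion and exclusion, such a family is a fixed linear combination of partitions. It therefore defines a morphism in every $\CC_t$. Since a nonzero polynomial has finitely many roots, we have the following principle.

\medskip
\noindent{\bf (P)} {\em A linear relation among composites and tensor products of uniform families, with coefficients polynomial in $N$, holds in every $\CC_t$ if it holds for all large $N$.}
\medskip

Fix $t\notin\N$. A {\em VOA of CFT type in $\CC_t$} consists of objects $V_n$ for $n\in\N$, with $V_0=\unit$, together with morphisms
$$\pi_m:V_a\otimes V_b\to V_{a+b-m-1},\qquad \omega:\unit\to V_2.$$
They are required to satisfy the axioms of Section 2 in component form. Here $\pi_m$ plays the role of $u\otimes v\mapsto u_mv$, and the symmetry of $\CC_t$ is used to transpose arguments. All sums in (\ref{ejacobi}) are finite because of the grading. {\em Admissible modules} are defined in the same way, with components that are arbitrary direct sums of objects of $\CC_t$. We let $C_2(V)$ be the sum of the images of the morphisms $\pi_m$ with $m\le-2$.

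Formula (\ref{ecirc}) and both parts of Lemma \ref{lvac} were read off directly from (\ref{ejacobi}). They remain valid in $\CC_t$, with subobjects in place of vectors.

We now construct $E^{\otimes t}$ (cf.\ \cite{et}). Choose a homogeneous basis $B$ of $\bigoplus_{n>0}E_n$. Let $\nu=\{b_1,\dots,b_k\}$ be a finite multiset of elements of $B$, and put $\wt\nu=\sum_s\wt b_s$. Let $M_\nu(N)\subset E^{\otimes N}$ be the span of those basis tensors whose entries other than $\one$ form the multiset $\nu$. Define
$$\iota_\nu:(\C^N)^{\otimes k}\to M_\nu(N)$$
as follows. The basis vector indexed by $(i_1,\dots,i_k)$ goes to zero unless the indices are distinct. If they are distinct, it goes to the tensor with $b_s$ in position $i_s$ for each $s$, and with $\one$ elsewhere. Let $\sigma_\nu$ send each basis tensor of $M_\nu(N)$ to the average of the basis vectors that map to it. Then $\iota_\nu\sigma_\nu=1$, and $\sigma_\nu\iota_\nu$ is a uniform idempotent. It defines an object $M_\nu$ of $\CC_t$. Set
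$$(E^{\otimes t})_n=\bigoplus_{\wt\nu=n}M_\nu.$$

For $v\in E$, let $v^{(i)}\in E^{\otimes N}$ be the tensor with $v$ in position $i$ and $\one$ elsewhere. The maps sending the $i$-th basis vector of $\C^N$ to $v^{(i)}$ define a morphism $v^X:X\to E^{\otimes t}$.

\begin{lem}\label{lpower}
The object $V=E^{\otimes t}$ is a VOA of CFT type in $\CC_t$, of central charge $8t$. It is generated by the images of the morphisms $v^X$ with $v\in E_1$.
\end{lem}

\begin{proof}
In $E^{\otimes N}$, the coefficient of a basis tensor $\bigotimes_iw_i$ in $Y(\bigotimes_iu_i,x)\bigotimes_iv_i$ is
$$\prod_{i=1}^N\langle w_i^*,Y(u_i,x)v_i\rangle,$$
where $w_i^*$ is the dual basis vector. The positions at which $u_i=v_i=w_i=\one$ contribute the factor $1$. Hence the maps $\sigma_{\nu''}\pi_m(\iota_\nu\otimes\iota_{\nu'})$ are uniform. The conformal vector $\sum_i\omega^{(i)}$ is also given by uniform maps. The axioms hold in $E^{\otimes N}$ with central charge $8N$, so by (P) they hold in $V$ with central charge $8t$.

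Let $\Delta:X\to X\otimes X$ be the diagonal. By (P),
\begin{equation}\label{ediag}
(u_mv)^X=\pi_m\,(u^X\otimes v^X)\,\Delta\qquad\text{for }u,v\in E,\ m\in\Z.
\end{equation}
Let $A$ be a subalgebra containing the image of $v^X$ for all $v\in E_1$. Since $E_1$ generates $E$, it contains the image of $v^X$ for all $v\in E$. By (P) again, the epimorphism $\iota_\nu:X^{\otimes k}\to M_\nu$ is the projection onto tuples of distinct indices, followed by $b_1^X\otimes\cdots\otimes b_k^X$ and the iterated product $\pi_{-1}$. So $A$ contains every $M_\nu$.
\end{proof}

\begin{lem}\label{llowest-t}
Let $\Omega$ be the lowest component of a nonzero admissible $E^{\otimes t}$-module $W$. Then all nonnegative modes of $E^{\otimes t}$ vanish on $\Omega$. In particular, $L(0)$ vanishes on $\Omega$.
\end{lem}

\begin{proof}
Let $v\in E_1$. By (\ref{eO}), $v$ is a finite sum $\sum_sa_s\circ b_s$ with $a_s,b_s$ homogeneous. By (\ref{ediag}), the morphism $v^X$ is the sum over $s$ of $(a_s^X\otimes b_s^X)\Delta$ followed by Zhu's product $\circ$.

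Every term on the right of (\ref{ecirc}) first applies a mode that lowers the degree. Hence the zero mode of $v^X$, a morphism $X\otimes\Omega\to W$, vanishes. The positive modes of $v^X$ vanish on $\Omega$ by degree. The assertion now follows from Lemma \ref{lvac}(a) and Lemma \ref{lpower}.
\end{proof}

\begin{thm}\label{tdeligne}
Let $t\in\C\setminus\N$ and $V=E^{\otimes t}$.
\begin{enumerate}
\item Every admissible $V$-module is a direct sum of modules $V\otimes S$ with shifted gradings, where $S$ is a simple object of $\CC_t$. Each such module is irreducible.
\item $V/C_2(V)$ is nonzero in every weight $n\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $W$ be an admissible module. Let $d$ be the morphism which acts on $W(n)$ as $n-L(0)$. It commutes with all modes, so it is a module endomorphism. Let $W^{\le n}$ be the submodule generated by $W(0),\dots,W(n)$, and put $W^{\le-1}=0$. The quotient $W^{\le n}/W^{\le n-1}$ vanishes in degrees below $n$ and is generated in degree $n$. By Lemma \ref{llowest-t}, $d$ acts on it as the scalar $n$. Hence $d(d-1)\cdots(d-n)$ kills $W^{\le n}$, and
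$$W=\bigoplus_{m\in\N}\ker(d-m).$$
We may thus assume that $W\ne0$ and that $d=m$ on $W$.

By Lemma \ref{llowest-t}, a nonzero admissible module on which $d=m$ has its lowest component in degree $m$. In particular $W(m)$ is vacuum-like, and Lemma \ref{lvac}(b) gives a homomorphism
$$V\otimes W(m)\to W,$$
which is an isomorphism in degree $m$. Its kernel and cokernel are admissible modules on which $d=m$ and which vanish in degree $m$. So both are zero. As $\CC_t$ is semisimple, $W(m)$ is a direct sum of simple objects.

Now let $S$ be a simple object, placed in degree $m$. A nonzero graded submodule of $V\otimes S$ is nonzero in degree $m$. It therefore contains $S$, and so equals $V\otimes S$.

(2) Choose $b\in B$ of weight one, and let $\nu$ consist of $n$ copies of $b$. Let $\varepsilon:V_n\to M_\nu$ be the projection.

In $E^{\otimes N}$, a product of two basis tensors under $\pi_m$ with $m\le-2$ is the coefficient of a positive power of $x$ in $\bigotimes_iY(u_i,x)v_i$. In each nonzero term of this coefficient, some position $i$ contributes a positive power of $x$. At that position $u_i\ne\one$, so the entry has weight at least $2$. Such a tensor has no component in $M_\nu(N)$. By (P), we get $\varepsilon\pi_m=0$ in $\CC_t$ for all $m\le-2$.

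Thus $M_\nu$ is a quotient of the weight-$n$ component of $V/C_2(V)$. It is nonzero because its categorical dimension is $\binom tn\ne0$.
\end{proof}

\begin{rem}
The usual consequences of $C_2$-cofiniteness fail for $E^{\otimes t}$ as well. Its central charge need not be rational, or even algebraic. Its graded dimension is $Z(q)^t$, where $Z(q)$ is the Eisenstein series of weight $4$ divided by $\prod_{n\ge1}(1-q^n)^8$. The zero of $Z(q)$ closest to the origin is simple and lies at $q=-e^{-\pi\sqrt3}$. So for $t\notin\N$ the graded dimension has radius of convergence $e^{-\pi\sqrt3}$, and it does not converge on the whole upper half-plane.
\end{rem}

We end by locating the step at which characteristic zero rules out the examples of Section 3. The finite generation below is the theorem of Dong and Zhang \cite{dz} for rational VOAs. We include a proof because it also gives the growth bound.

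\begin{prop}\label{pgrowth}
Let $V$ be an ordinary complex VOA of CFT type with $\dim A(V)<\infty$, for example a rational one. Then $V$ is finitely generated, and $\dim V_n\le K^n$ for some constant $K$.
\end{prop}

\begin{proof}
Let $P(z)=\sum_{k=0}^rc_kz^k$ be a nonzero polynomial which kills the class of $\omega$ in $A(V)$. Put $u_0=\one$ and $u_{k+1}=\omega*u_k$. Then $\sum_kc_ku_k$ is a finite sum $\sum_sa_s\circ b_s$ with $a_s,b_s$ homogeneous. Let $\Sigma$ be the finite set consisting of $\omega$, the vectors $a_s$ and $b_s$, and the homogeneous components of $u_0,\dots,u_r$. Set
$$Q_n=\sum_{a\in\Sigma}\sum_{j\ge1}a(-j)V_{n-j}.$$

Let $v\in V_n$. By (\ref{estar}) and induction, $o(u_k)v\equiv n^kv$ modulo $Q_n$ for $k\le r$. By (\ref{ecirc}), $o(a_s\circ b_s)v\in Q_n$. Hence $P(n)v\in Q_n$. For large $n$ we have $P(n)\ne0$, and so $V_n=Q_n$. This proves finite generation. It also gives $\dim V_n\le|\Sigma|\sum_{j<n}\dim V_j$ for large $n$, which implies the bound.
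\end{proof}

In characteristic $p$, the value $P(n)$ vanishes for every multiple $n$ of $p$, and the new generators in Theorem \ref{tmain} have such weights. By Proposition \ref{pgrowth}, a counterexample over $\C$ would have to be finitely generated and of at most exponential growth. Whether one exists remains open.

\end{document}
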